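\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb A}\newcommand{\bF}{\mathbb F}\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fO}{\mathfrak O}\newcommand{\fP}{\mathfrak P}\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}\newcommand{\ph}{\varphi}\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PSL}{PSL}
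\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rH}{H}\DeclareMathOperator{\rh}{h}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lattices over $\bF_q(t)$ and moduli of fake quadrics]{Simply transitive lattices of arbitrary rank over $\bF_q(t)$ and the equations and moduli of a non-classical fake quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- We give closed formulae for presentations of simply transitive irreducible lattices in $\prod_{v\in S}\PGL_d(K_v)$. Here $K=\bF_q(t)$, the numbers $q$ and $d$ are arbitrary, and $S$ is any finite set of places other than $0,\infty$. For $d=2$ and $n\geq2$ rational places we find equations for the $n$-dimensional varieties that these lattices uniformize. The varieties are fibres of a smooth proper family with $n$ parameters, and this family is their universal deformation.

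The case $n=2$ contains the surfaces of Stix and Vdovina. For $q=3$ we obtain a two-dimensional irreducible component of the moduli of fake quadrics. The family has a member defined over $\bF_3$, and members that contain a $(-2)$-curve, which is impossible for a complex fake quadric.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

This paper concerns a family of lattices and the varieties that they uniformize. Stix and Vdovina \cite{SV} attached to an odd prime power $q$ and a parameter $\tau$ a quaternionic lattice $\Gamma_\tau$ that acts simply transitively on the vertices of a product of two trees, and they found a presentation of it. From $\Gamma_\tau$ they obtained by formal geometry a surface $X_\tau$ of general type, which for $q=3$ is a non-classical fake quadric. Their lattice is completely explicit, whereas their surface is given only by its uniformization. We strengthen both results:
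\begin{enumerate}
\item[(i)] the presentation extends to all $q$, to any number of places of any degree, and to $\PGL_d$,
\item[(ii)] the surfaces $X_\tau$ and their analogues in higher dimension have explicit equations, and
\item[(iii)] the parameters in these equations account for all deformations of these varieties.
\end{enumerate}

We begin with the lattices. Let $\fO=\bF_{q^d}\{F\}$ be the skew polynomial ring with $Fe=e^qF$. Its centre is $\bF_q[t]$ with $t=F^d$. For a place $v\neq0,\infty$ of $K=\bF_q(t)$ let $V_v$ be the simple right $\fO$-module supported at $v$. To each line $y\in\bP(V_v)$ belongs a skew polynomial $a_y$, its minimal polynomial, given by the determinant formula \eqref{eq:ay}.

\begin{thmABC}[see Theorem~\ref{thm:presentation}]\label{thm:A}
Let $q$ be a prime power, $d\geq2$, and $S$ a finite non-empty set of places of $K$ other than $0,\infty$. The $a_y$ with $y\in\bigsqcup_{v\in S}\bP(V_v)$ generate an irreducible lattice $\Gamma_S\subset\prod_{v\in S}\PGL_d(K_v)$ that acts simply transitively on the vertices of the product of Bruhat--Tits buildings. Defining relations are
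\[
a_y\,a_{z a_y}=a_z\,a_{y a_z}\qquad\text{for all }y\neq z,
\]
and one relation \eqref{eq:central} of length $d$ for each $v\in S$.
\end{thmABC}

The lattice $\Gamma_\tau$ is the case of $d=2$, odd $q$ and two rational places. Rungtanapirom, Stix and Vdovina \cite{RSV} treat $d=2$, all $q$ and any number of rational places. They observe that the qualitative statements hold for places of higher degree, and leave explicit formulae for such places open. For one rational place we recover the groups of Cartwright and Steger \cite{CS}; examples on products of buildings of higher rank occur in \cite[Proposition 3.6]{GM}. For number fields see \cite{MY}. The proof of Theorem~\ref{thm:A} is a short application of Ore's theory \cite{Ore}, and what it adds is the closed form of the presentation.

\smallskip

Our main results concern the varieties. Let $d=2$ and $S=\{\tau_1,\dots,\tau_n\}\subseteq\bF_q^\ast$ with $n\geq2$. The type preserving subgroup $\Gamma^+$ of $\Gamma=\Gamma_S$ has quotient $W=(\bZ/2\bZ)^n$. For $c\in\bA^n$ define $V_c\subset\bA^{2n}$, in the coordinates $u_i,\lambda_i$ and with $m=1+\lambda_1+\dots+\lambda_n$, by
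\begin{equation}\label{eq:main}
\lambda_i\Big(1-\tau_i\,m\,u_i^{q+1}-\sum_{j\neq i}\frac{\tau_i\tau_j}{\tau_i-\tau_j}\,\lambda_j\,(u_i-u_j)^{q+1}\Big)=c_i,\qquad i=1,\dots,n.
\end{equation}
Let $w_i$ be the following substitution, in which $j\neq i$ in the second line:
\begin{equation}\label{eq:inv}
\begin{aligned}
u_i&\mapsto-u_i,&
m&\mapsto\frac{1-\sum_{l=1}^n\tau_l\lambda_lu_l^{q+1}}{\tau_iu_i^{q+1}},\\
u_j&\mapsto\frac{\tau_iu_i(u_j-u_i)}{\tau_iu_i-\tau_ju_j},\qquad&
\lambda_j&\mapsto\frac{\tau_i\lambda_j}{\tau_i-\tau_j}\Big(1-\frac{\tau_ju_j}{\tau_iu_i}\Big)^{q+1}.
\end{aligned}
\end{equation}
Put $U=\bG_m\setminus S$. For $x\in\bG_m^n$ define $c(x)\in\bA^n$ by
\begin{equation}\label{eq:cx}
\prod_{i=1}^n\frac{1-t/x_i}{1-t/\tau_i}=1+\sum_{i=1}^n\frac{c_i(x)\,t}{t-\tau_i}.
\end{equation}

\begin{thmABC}[see Theorem~\ref{thm:equations}]\label{thm:B}
There is a smooth proper family of algebraic spaces $\cX^+\to U^n$ over $\bF_q$ with geometrically connected fibres of dimension $n$. It carries an action of $W$, which is free for odd $q$, and has the following properties.
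\begin{enumerate}
\item Every geometric fibre $X_x^+$ is birational to $V_{c(x)}$, and $W$ acts by \eqref{eq:inv}.
\item If $x_i$ is the image of $t$ under a continuous $\bF_q$-embedding $K_{\tau_i}\to\bar\bF_q((\pi))$, for each $i$, then $X_x^+$ is the quotient by $\Gamma^+$ of the product of $n$ Drinfeld upper half planes.
\end{enumerate}
\end{thmABC}

The family $\cX^+$ is a moduli space of shtukas in the sense of Drinfeld \cite{Dr87} and Lafforgue \cite{Laf}. General properness theorems for such spaces are due to Lau \cite{Lau} and Choi, Kim and Park \cite{CKP}, and general uniformization theorems to Hausberger \cite{Hau} and Arasteh Rad and Hartl \cite{AH}. We prove directly the cases that we need, by the known methods. Equations were found by Papikian \cite{Pap} for certain quaternionic modular curves, and by de Frutos-Fern\'andez \cite{dF} and Logan and Weinstein \cite{LW} for shtukas for the split group with small level. Like theirs, our equations come from trivializing a bundle on $\bP^1$.

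Put $\cX=\cX^+/W$ for odd $q$ and $\cX=\cX^+$ for even $q$. The surface $X_\tau$ is a fibre of $\cX$.

\begin{thmABC}[see Theorem~\ref{thm:universal}]\label{thm:C}
There is a dense open $U_0\subseteq U^n$, containing the points of Theorem~\ref{thm:B}(2), over which $\cX$ is a universal deformation of each of its fibres, even among deformations in mixed characteristic. These fibres have exactly $n$ moduli, and $U_0$ dominates an irreducible component of the moduli stack of canonically polarized varieties.
\end{thmABC}

A \textbf{fake quadric} is a minimal surface $X$ of general type with $c_1^2=8$, $c_2=4$ and trivial Albanese variety. It is \textbf{non-classical} if $\rH^1(X,\cO)\neq0$.

\begin{thmABC}[see Theorem~\ref{thm:surfaces} and Corollary~\ref{cor:fake}]\label{thm:D}
Let $n=2$ and let $q=p^r$ be odd. Every geometric fibre $X_x$ of $\cX$ is a minimal surface of general type with $c_1^2=2c_2=2(q-1)^2$, trivial Albanese variety and $\rh^1(\cO)\geq2r$. Equality holds for general $x$ and for $X_\tau$. The canonical bundle is ample if and only if $x_1\neq x_2$.

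For $q=3$ and any $c_1,c_2$ with $c_1c_2(1+c_1+c_2)\neq0$, the quotient by $W$ of the surface
\begin{equation}\label{eq:fake}
\lambda_1\big(1-mu_1^4-\lambda_2(u_1-u_2)^4\big)=c_1,\qquad
\lambda_2\big(1+mu_2^4+\lambda_1(u_1-u_2)^4\big)=c_2
\end{equation}
is birational to a non-classical fake quadric. This fake quadric contains a $(-2)$-curve if and only if $(c_1-c_2)^2+c_1+c_2+1=0$. For $c_1=c_2=-1$ it is defined over $\bF_3$.
\end{thmABC}

A complex fake quadric contains no $(-2)$-curve, because Miyaoka \cite{Miy} bounds the number of disjoint such curves by $\frac29(3c_2-c_1^2)=\frac89$. Further fake quadrics have been constructed by non-archimedean uniformization in characteristic $2$ by Rungtanapirom \cite{Run} and in characteristic $0$ by Mendel and Vdovina \cite{MV}. Equations for eight complex fake quadrics were computed by Borisov and Rito \cite{BR}.

We do not prove that the conclusion of Theorem~\ref{thm:C} holds for all $x$ with distinct coordinates. It thus remains open whether our fake quadrics make up a whole connected component of the moduli space.

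\subsection{Outline of paper}
Section~\S\ref{sec:lattice} contains the proof of Theorem~\ref{thm:A}. In Section~\S\ref{sec:moduli} we construct $\cX^+$. In Section~\S\ref{sec:equations} we compute its equations and compare it with the uniformized varieties, which proves Theorem~\ref{thm:B}. Section~\S\ref{sec:deformations} derives Theorem~\ref{thm:C} from the local action of the lattice on each tree. The surfaces are the subject of Section~\S\ref{sec:surfaces}.

\subsection{Notation, terminology}
We write $k=\bF_q$, of characteristic $p$, and $\bar k$ for an algebraic closure. References to \cite{SV} follow the arXiv version. The following symbols are used in several sections.

\smallskip
\begin{tabular}{l@{\quad}l}
$E$, $D$ & the field $\bF_{q^d}$ and the division algebra $\fO\otimes_{k[t]}K$\\
$\Gamma^\circ$ & the group $\Gamma$ for odd $q$, and $\Gamma^+$ for even $q$\\
$\cA$, $\fP_0$, $\fP_\infty$ & a sheaf of maximal orders in $D$ and its radicals at $0$ and $\infty$\\
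$\sigma$ & the $q$-Frobenius on coefficients, fixing $t$\\
$c:\cM\to\bA^n$ & the moduli space of shtukas\\
$\cY_i$, $Y$ & Drinfeld's formal upper half plane at $\tau_i$ and its special fibre
\end{tabular}

\section{The lattice}\label{sec:lattice}

In this section we prove Theorem~\ref{thm:A} and collect what we need about the quaternionic case.

\subsection{The generators}
The algebra $D$ is a central division algebra of degree $d$ over $K$. It is totally ramified at $0$ and $\infty$, and $\fO$ is an Azumaya algebra over $k[t,1/t]$. By the Euclidean algorithm every right ideal of $\fO$ is principal. The units of $\fO$ are $E^\ast$. If $a\in\fO$ has degree $s$, then $1,F,\dots,F^{s-1}$ is an $E$-basis of $\fO/a\fO$.

Let $v\neq0,\infty$ be a place of degree $s$ with residue field $k_v$, given by the irreducible polynomial $P_v\in k[t]$ with $P_v(0)=1$. Put $V_v=E\otimes_kk_v$ and choose $\xi\in V_v$ whose norm to $k_v$ is $t$. Let $\varsigma$ be the $k_v$-linear automorphism that acts on $E$ by $e\mapsto e^{1/q}$. The rule $yF=\xi\,\varsigma(y)$ makes $V_v$ a right $\fO$-module. It has dimension $d$ over $k_v$, so it is the module of row vectors of $\fO/P_v\fO\simeq\mathrm M_d(k_v)$. It has dimension $s$ over $E$. For $0\neq y\in V_v$ we set
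\begin{equation}\label{eq:ay}
a_y=\sum_{j=0}^s(-1)^jF^j\,\frac{\delta_j(y)}{\delta_0(y)},\qquad
\delta_j(y)={\det}_E\big(y,yF,\dots,\widehat{yF^j},\dots,yF^s\big).
\end{equation}

\begin{lem}\label{lem:ay}
We have $\delta_0(y)\neq0$, and $a_y$ is the unique generator with constant term $1$ of the annihilator of $y$. The map $y\mapsto a_y\fO$ is a bijection from the set $\bP(V_v)$ of $k_v$-lines to the set of maximal right ideals that contain $P_v$.
\end{lem}
\begin{proof}
The annihilator is an ideal $a\fO$ with $\fO/a\fO\simeq V_v$. So $a$ has degree $s$, and $y,\dots,yF^{s-1}$ is an $E$-basis of $V_v$. As $F$ acts semilinearly and bijectively, $\delta_0(y)\neq0$. Cramer's rule gives $ya_y=0$, so $a_y$ is a generator. The last assertion describes the maximal right ideals of a matrix algebra.
\end{proof}

In particular $za_y\neq0$ whenever $y\in\bP(V_v)$ and $z\in\bP(V_w)$ are distinct. Choose a $k_v$-basis $y_1,\dots,y_d$ of $V_v$ and define recursively $b_{v,j}=a_z$ with $z=y_jb_{v,1}\cdots b_{v,j-1}$. Then $b_{v,1}\cdots b_{v,j}$ generates the annihilator of the span of $y_1,\dots,y_j$. Hence $b_{v,1}\cdots b_{v,d}=P_v$, and in $D^\ast/K^\ast$ we have
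\begin{equation}\label{eq:central}
b_{v,1}\cdots b_{v,d}=1.
\end{equation}

\subsection{Presentations of the arithmetic lattices}
Let $\Gamma_S\subset D^\ast/K^\ast$ be generated by the $a_y$ with $y\in\bigsqcup_{v\in S}\bP(V_v)$. Let $\Lambda_S\subset D^\ast/K^\ast$ be the image of the units of $\fO[1/(t\prod_{v\in S}P_v)]$. Let $\Delta$ be the finite subgroup generated by $E^\ast$ and $F$.

\begin{thm}\label{thm:presentation}
\begin{enumerate}
\item The group $\Gamma_S$ acts simply transitively on the vertices of the product of the buildings of $\PGL_d(K_v)$, $v\in S$. It is torsion free if $p\nmid d$.
\item It is presented by the generators $a_y$, the relations $a_ya_{za_y}=a_za_{ya_z}$ for $y\neq z$, and the relations \eqref{eq:central} for $v\in S$.
\item We have $\Lambda_S=\Gamma_S\rtimes\Delta$, where $h^{-1}a_yh=a_{yh}$ for $h\in\Delta$. In particular $\Gamma_S$ is an irreducible arithmetic lattice.
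\end{enumerate}
\end{thm}
\begin{proof}
Let $\Pi$ be the monoid generated by the $P_v$, $v\in S$. Let $\fM$ be the monoid of all $a\in\fO$ with constant term $1$ such that $a\fO$ meets $\Pi$. If $1\neq a\in\fM$, then Lemma~\ref{lem:ay} gives $a=a_yb$ with $b\in\fM$. So the $a_y$ generate $\fM$. Every $a\in\fM$ divides an element of $\Pi$ within $\fM$. So $\tilde\Gamma=\fM\,\Pi^{-1}$ is a group, and $\Gamma_S$ is its quotient by $\tilde\Gamma\cap K^\ast=\Pi\,\Pi^{-1}$.

(1) Since right ideals are principal and $\fO^\ast=E^\ast$, the map $g\mapsto g\fO$ is a bijection from $\tilde\Gamma$ to the set of fractional right ideals that agree with $\fO$ outside $S$. These correspond to tuples of lattices in the spaces $K_v^d$. Dividing by $\Pi\,\Pi^{-1}$ amounts to passing to homothety classes, and simple transitivity follows.

The group $\tilde\Gamma$ lies in the pro-$p$ group of $1$-units of $D\otimes K_0$. So an element of $\Gamma_S$ of prime order has order $p$. A lift of it generates a subfield of $D$ of degree $p$ over $K$, whence $p\mid d$.

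(2) For $y\neq z$ we have
\[
a_y\fO\cap a_z\fO=\{a_yb\ ;\ za_yb=0\}=a_ya_{za_y}\fO .
\]
By symmetry the quadratic relations hold in $\fM$. We show by induction on the degree that they present $\fM$. Suppose that the words $a_y\mathsf w$ and $a_z\mathsf w'$ represent the same element $a$. If $y=z$ we cancel. Otherwise $a=a_ya_{za_y}b$ with $b\in\fM$. Let $\mathsf w''$ be a word for $b$. By induction $\mathsf w$ is equivalent to $a_{za_y}\mathsf w''$ and $\mathsf w'$ is equivalent to $a_{ya_z}\mathsf w''$, so one more relation finishes the step.

Two elements $a,b\in\fM$ have the same image in $\Gamma_S$ if and only if $aP=bP'$ for some $P,P'\in\Pi$. So it remains to add the relations $P_v=1$, and these are \eqref{eq:central}.

(3) Every element of $\Lambda_S$ is represented by some $aeF^j$ with $a\in\fM$ and $e\in E^\ast$. The conjugation rule follows from Lemma~\ref{lem:ay}. The group $\Delta$ fixes the standard vertex, so it meets $\Gamma_S$ trivially. Irreducibility follows from strong approximation \cite{Pra} for $\SL_{1,D}$.
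\end{proof}

\subsection{The quaternionic case}\label{sec:quat}
From now on $d=2$ and $S=\{\tau_1,\dots,\tau_n\}\subseteq k^\ast$ with $n\geq2$. We write $\bar\alpha=\alpha^q$ for $\alpha\in E$. The generators of $\Gamma=\Gamma_S$ at $\tau_i$ are the $a_\alpha=1+\alpha F$ with $\alpha\bar\alpha=1/\tau_i$. As in \cite{RSV}, the relations become
\begin{equation}\label{eq:squares}
a_\alpha a_{-\alpha}=1,\qquad a_\alpha a_\beta=a_{\omega\bar\beta}\,a_{\omega\bar\alpha}\quad\text{with }\omega=\frac{\alpha+\beta}{\bar\alpha+\bar\beta},\quad\alpha\bar\alpha\neq\beta\bar\beta.
\end{equation}
The subgroup $\Gamma^+$ that preserves the type of vertices in every tree is the isomorphic image of $\{g\in\tilde\Gamma\ ;\ \Nrd g=1\}$, and we identify the two groups.

\begin{rmk}\label{rmk:SV}
Replace the elements $t$ and $F$ of \cite{SV} by $(t-1)/t$ and $F/t$. The generators of $\Gamma_\tau$ then become the $a_\alpha$ for $S=\{1,(\tau-1)/\tau\}$. The group of \cite[Theorem A]{SV} is $\Gamma\rtimes E^\ast/k^\ast$. Rescaling $F$ brings every $S$ with $n=2$ into this form.
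\end{rmk}

\begin{lem}\label{lem:local}
The group $\Gamma^\circ$ acts freely on the cells of the product of trees, and transitively on the edges of each tree. The stabilizer of a vertex of one tree acts on its neighbours through a subgroup of $\PGL_2(k)$ that contains $\PSL_2(k)$. For $q=3$ this subgroup is $\PGL_2(k)$.
\end{lem}
\begin{proof}
Stabilizers of cells are finite, hence trivial for odd $q$. An element of $\Gamma^+$ that stabilizes a cell fixes its vertices, so it is trivial for all $q$. As $n\geq2$, strong approximation shows that $\Gamma^+$ is dense in each $\SL_2(K_{\tau_i})$. This gives the assertions on edges and on $\PSL_2(k)$. For $q=3$ we have $S=\{1,-1\}$. A generator at one place acts on the neighbours of the standard vertex at the other place with determinant $1-(-1)=-1$, which is not a square.
\end{proof}

\section{A moduli space attached to the lattice}\label{sec:moduli}

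In this section we construct the family $\cX^+$ and show that it is smooth and proper.

\subsection{Shtukas}
We regard $S$ as a divisor on $\bP^1_k$, and use the sheaf of maximal orders
\[
\cA=(E\otimes\cO)\oplus\big(E\otimes\cO(-\infty)\big)F
\]
of \cite{RSV}. Its maximal two-sided ideals $\fP_0$ and $\fP_\infty$ at $0$ and $\infty$ are invertible, with local generators $F$ and $F^{-1}$. We have $\cA/\fP_0=E$. As vector bundles, $\cA\simeq\cO^2\oplus\cO(-1)^2$ and $\fP_0\simeq\cO(-1)^4$. The group $\Gamma^+$ consists of the sections of $\cA$ over $\bP^1\setminus S$ that have reduced norm $1$ and are congruent to $1$ modulo $\fP_0$.

Let $B$ be a $k$-algebra. Let $\sigma$ be the endomorphism of $\bP^1_B$ that is the $q$-Frobenius on $B$ and fixes $t$. A \textbf{line module} over $B$ is a right $\cA_B$-module $\cE$, locally isomorphic to $\cA_B$ and of degree $-2$ as a vector bundle, together with an $E\otimes B$-linear isomorphism $\iota:\cE/\cE\fP_0\to E\otimes B$.

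On $\bG_m$ the algebra $\cA$ is \'etale locally a matrix algebra. We write $\cF^\flat$ for the $\cO$-module that corresponds to an $\cA$-module $\cF$ under Morita equivalence, so $\cE^\flat$ has rank $2$. A \textbf{simple modification} of $\cE$ at $x\in\bG_m(B)$ is a module between $\cE$ and $\cE(x)$ that corresponds to a line subbundle of $(\cE(x)/\cE)^\flat$.

\begin{lem}\label{lem:trivial}
Let $\cE$ be a line module over $B$. The locus in $\Spec B$ where $\cE\fP_0$ has no cohomology is open, and over it $\cE$ is uniquely isomorphic to the line module $\cA_B$. Every line module over $k$ is isomorphic to $\cA$.
\end{lem}
\begin{proof}
Openness is semicontinuity. Over this locus $\iota^{-1}(1)$ lifts uniquely to a global section of $\cE$. The resulting map $\cA_B\to\cE$ is an isomorphism near $t=0$. Since the degrees agree, it is an isomorphism.

Let $B=k$. As $D$ is a division algebra, a non-zero section of $\cE\fP_0$ would embed $\cA$, of degree $-2$, into a bundle of the same rank and of degree $-4$. So $\rH^0(\cE\fP_0)=0$. The Euler characteristic of $\cE\fP_0$ is zero, so $\rH^1$ vanishes too.
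\end{proof}

\begin{defi}
A \textbf{shtuka} over $B$ consists of a line module $\cE$, a module $\cE\subset\cE'\subset\cE(S)$ that is a simple modification at each $\tau_i$, and an $\cA_B$-linear map $\ph$ with
\begin{equation}\label{eq:shtuka}
\ph:\sigma^\ast\cE\to\cE',\qquad\ph(\sigma^\ast\cE')\subseteq\cE(S),
\end{equation}
that is compatible with $\iota$. We write $\cM$ for the stack of shtukas.
\end{defi}

The stack $\cM$ is algebraic and locally of finite type over $k$, since it is of finite type over the stack of vector bundles of rank $4$ on $\bP^1$. The map $\ph$ is an isomorphism near $t=0$, hence injective. The line bundle $\Nrd\cE$ has degree $0$ and is trivialized at $t=0$ by $\iota$, so it is canonically trivial. Therefore $\Nrd\ph$ is a section of $\cO(S)$ with value $1$ at $0$, that is,
\[
\Nrd\ph=1+\sum_{i=1}^n\frac{c_i\,t}{t-\tau_i}.
\]
This defines a morphism $c:\cM\to\bA^n$.

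\subsection{Properness}
Everything in this subsection rests on the following lemma.

\begin{lem}\label{lem:irreducible}
Let $\cE\subset\cE'$ be as above over an algebraically closed field $\kappa$. Let $\ph$ be any $\cA$-linear map with \eqref{eq:shtuka}, not necessarily injective or compatible with $\iota$. Then the generic stalk of $\cE$ has no $D$-stable subspace $L$ of dimension $2$ over $\kappa(t)$ such that $\ph$ maps $\sigma^\ast L$ injectively into $L$.
\end{lem}
\begin{proof}
Suppose that $L$ exists, and put $\cL=L\cap\cE$ and $\cL'=L\cap\cE'$. Since $\cL^\flat$ has rank $1$, near $\tau_i$ we have $\cL'=\cL$ or $\cL'=\cL(\tau_i)$. In the first case the first part of \eqref{eq:shtuka} gives $\ph(\sigma^\ast\cL)\subseteq\cL$ near $\tau_i$. In the second case the second part gives the same. So $\ph:\sigma^\ast\cL\to\cL$ is an injective map of bundles of equal degree, hence an isomorphism.

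As $\fP_0^2=\cA(-0)$, the space $\cL/\cL\fP_0$ has dimension $1$. So $E$ acts on it through one of the two embeddings into $\kappa$. On its pull back by $\sigma$ it acts through the other embedding, a contradiction.
\end{proof}

\begin{prop}\label{prop:proper}
The stack $\cM$ is an algebraic space, and $c:\cM\to\bA^n$ is proper.
\end{prop}
\begin{proof}
\emph{Automorphisms.} Let $f$ be an automorphism of a shtuka over $\kappa$. The reduced norm of $f-1$ is constant and vanishes at $t=0$. So the generic image of $f-1$ has dimension at most $2$. It is stable under $\ph$, hence zero by Lemma~\ref{lem:irreducible}. An automorphism $f$ that is trivial modulo an ideal of square zero has $\sigma^\ast f=1$, and then $f\ph=\ph$ gives $f=1$. So $\cM$ is an algebraic space.

\emph{Finite type.} Let $\cL\subset\cE$ be a saturated submodule of rank $2$. By Lemma~\ref{lem:irreducible} the map $\sigma^\ast\cL\to(\cE/\cL)(S)$ is non-zero. It is then injective, because the generic stalk of $\cL$ is a simple module. Comparing degrees gives $\deg\cL\leq n-1$. A line subbundle $\cO(s)\subset\cE$ generates a submodule of rank $2$ or $4$ that is a quotient of $\cO(s)^2\oplus\cO(s-1)^2$. So $s$ is bounded above, and only finitely many splitting types of $\cE$ occur.

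\emph{Valuative criterion.} We follow Drinfeld's method \cite{Dr89}. Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$, algebraically closed residue field and fraction field $L$. Take a shtuka over $L$ with $c\in R^n$, and let $V$ be the generic stalk of $\cE$. Let $R'\subset L(t)$ be the local ring of $\bP^1_R$ at the generic point of the closed fibre. Reflexive sheaves on $\bP^1_R$ are locally free. So an $R'$-lattice $N\subset V$ determines extensions of $\cE$ and $\cE'$ to vector bundles on $\bP^1_R$, and a map extends if it respects the lattices.

An extension of the shtuka has $\ph(\sigma^\ast N)=N$. If $N$ and $N'$ are two such lattices and $s$ is minimal with $\varpi^sN\subseteq N'$, then applying $\ph$ shows $s=qs$. So $s=0$, and by symmetry $N=N'$. This proves separatedness.

For existence we regard $\ph$ as an injective semilinear map of $V$. Take $0\neq e\in V$ and the first linear relation $\ph^re=\sum_{j<r}b_j\ph^je$. Not all $b_j$ vanish. Multiplying $e$ by $s\in L^\ast$ multiplies $b_j$ by $s^{q^r-q^j}$. After a finite extension of $L$ we may thus assume that all $b_j$ lie in $R'$ and that one of them is a unit. The $R'$-span $N_1$ of the $\ph^je$ is then stable under $\ph$, and $\ph$ is not nilpotent on $N_1/\varpi N_1$.

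Let $N_0$ be any $D$-stable lattice in $V$. For large $s$ the lattice $N=N_1D+\varpi^sN_0$ is stable under $D$ and $\ph$. The map $\ph$ is not nilpotent on $N/\varpi N$. Indeed, otherwise $\ph^jN$ would tend to $0$, and so would $\ph^jN_1$.

Extend $\cE,\cE',\ph$ by means of $N$. The inclusions $\cE\subset\cE'\subset\cE(S)$, $\cE\fP_0\subset\cE$ and $\cE\fP_\infty\subset\cE$ remain injective on the closed fibre, so their cokernels are flat over $R$. Hence $\cE'$ is a simple modification at each $\tau_i$, and by Nakayama's lemma $\cE$ is locally isomorphic to $\cA_R$. On the generic stalk of the closed fibre, the images of the iterates of $\ph$ stabilize at a non-zero $D$-stable subspace. By Lemma~\ref{lem:irreducible} it is the whole stalk. So $\Nrd\ph$ is a unit of $R'$.

In a trivialization of $\Nrd\cE$ over $R$ we have $\Nrd\ph=s\,(1+\sum_ic_it/(t-\tau_i))$ with $s\in L^\ast$. The second factor is a unit of $R'$, so $s\in R^\ast$. Therefore $\ph$ induces an isomorphism $\sigma^\ast(\cE/\cE\fP_0)\to\cE/\cE\fP_0$. Comparing valuations shows that the $\ph$-invariant element $\iota^{-1}(1)$ generates $\cE/\cE\fP_0$ over $E\otimes R$. So $\iota$ extends as well.
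\end{proof}

\subsection{Smoothness}\label{sec:smooth}
Let $B'\to B$ be a surjection whose kernel has square zero. The Frobenius of $B'$ factors through $B$. Given a shtuka over $B$, all liftings of $(\cE,\iota,\cE')$ therefore have the same pull back $(\cF,\iota,\cF')$ under $\sigma$. This gives the following \textbf{lifting principle}: to lift the shtuka is to lift $\cE\subset\cE'$ to modifications of $\cF$, at $S$ and at the zeros of $\Nrd\ph$, such that $\cF\subseteq\cE'$ and $\cF'\subseteq\cE(S)$.

\begin{defi}
The space $\cX^+\to U^n$ classifies a point $x\in U^n$, a shtuka with $c=c(x)$, and a chain
\[
\ph(\sigma^\ast\cE)=\cG_0\subset\cG_1\subset\dots\subset\cG_n=\cE'
\]
in which $\cG_i$ is a simple modification of $\cG_{i-1}$ at $x_i$.
\end{defi}

The map $\cX^+\to\cM\times_{\bA^n}U^n$ is projective and surjective. The chain is unique where $(\cE'/\cG_0)^\flat$ is a cyclic module. So the map is an isomorphism over this open set, which contains all points with distinct $x_i$.

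\begin{prop}\label{prop:smooth}
The map $\cX^+\to U^n$ is smooth and proper of relative dimension $n$. Its relative tangent bundle has a filtration with graded pieces
\[
T_i=\mathcal Hom\big((\cG_i/\cG_{i-1})^\flat,\ (\cG_{i-1}(x_i)/\cG_i)^\flat\big).
\]
Where the $x_i$ are distinct it is the direct sum of the $T_i$, and $T_i\simeq\mathcal Hom(\ell_i,\cV_i/\ell_i)$. Here $\cV_i$ is the fibre of $(\sigma^\ast\cE)^\flat$ at $t=x_i$, and $\ell_i\subset\cV_i$ is the kernel of $\ph$.
\end{prop}
\begin{proof}
Properness follows from Proposition~\ref{prop:proper}. As the $x_i$ avoid $S$, near $S$ the map $\ph$ identifies $\sigma^\ast\cE$ with $\cE'$ and $\sigma^\ast\cE'$ with $\cE(S)$. So a lifting of $\cE'$ determines one of $\cE$. By the lifting principle, a lifting of a point of $\cX^+$ is then the same as a lifting of the chain $\cG_\bullet$ that starts from $\cG_0=\cF$. Such chains form a tower of $n$ bundles of projective lines, with relative tangent bundles $T_i$. For distinct $x_i$ the $n$ choices are independent.
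\end{proof}

\subsection{The involutions}
Given a shtuka, replace $\cE\subset\cE'$ near $\tau_i$ by $\cE'\subset\cE(\tau_i)$, multiply both modules by $\fP_\infty$, and keep $\ph$ and $\iota$. The degree is unchanged, and \eqref{eq:shtuka} still holds. This defines commuting automorphisms $w_i$ of $\cM$ over $\bA^n$ and of $\cX^+$ over $U^n$. Applying $w_i$ twice gives $\cE(\tau_i-\infty)$, which multiplication by $1-t/\tau_i$ identifies with $\cE$. So the $w_i$ define an action of $W$.

\section{Equations and uniformization}\label{sec:equations}

In this section we describe $\cM$ twice: on an affine chart, and along the fibre $c=0$.

\subsection{The affine chart}
\begin{prop}\label{prop:chart}
The space $\cM\otimes_kE$ has an open subspace isomorphic to $\bA^{2n}_E$ on which the map $c$ is given by \eqref{eq:main} and the $w_i$ are given by \eqref{eq:inv}.
\end{prop}
\begin{proof}
Over an $E$-algebra we identify
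\[
\cA=\begin{pmatrix}\cO&\cO(-\infty)\\ \cO(-0)&\cO\end{pmatrix},\qquad
e=\begin{pmatrix}e&0\\0&\bar e\end{pmatrix},\qquad
F=\begin{pmatrix}0&1\\t&0\end{pmatrix}.
\]
Then $\sigma(g)=Fg^{(q)}F^{-1}$, where $g^{(q)}$ is obtained by raising the coefficients of all entries to the power $q$.

On the open set of Lemma~\ref{lem:trivial} we have $\cE=\cA$. The module $\cE'$ consists of the sections of $\cA(S)$ whose residue at $\tau_i$ has its columns in a given line. We restrict to the open set where this line is $(u_i:1)$ for all $i$. The module $\sigma^\ast\cE'$ then belongs to the lines $(1:\tau_iu_i^q)$.

The map $\ph$ is left multiplication by a section $\Phi$ of $\cA(S)$ with $\Phi\equiv1$ modulo $\fP_0$. Condition \eqref{eq:shtuka} says that the residue of $\Phi$ at $\tau_i$ has image in $(u_i:1)$ and kills $(1:\tau_iu_i^q)$. So this residue is $\tau_i\lambda_i\binom{u_i}{1}(-\tau_iu_i^q,\ 1)$ for a unique $\lambda_i$. As $\fP_0$ has no global sections, the residues determine $\Phi$:
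\[
\Phi=1+\sum_{i=1}^n\frac{\lambda_i}{t-\tau_i}\begin{pmatrix}-t\tau_iu_i^{q+1}&\tau_iu_i\\-t\tau_iu_i^q&t\end{pmatrix}.
\]
Conversely, every $(u,\lambda)$ defines a shtuka in this way.

Put $f_i=t/(t-\tau_i)$. Then
\[
\det\Phi=1+\sum_if_i\lambda_i(1-\tau_iu_i^{q+1})-\sum_{i,j}f_if_j\lambda_i\lambda_j\Big(\tau_iu_i^{q+1}-\frac{\tau_i\tau_ju_iu_j^q}{t}\Big).
\]
The term with $j=i$ contributes $-\tau_i\lambda_i^2u_i^{q+1}f_i$. For $j\neq i$ we have
\[
f_if_j=\frac{\tau_if_i-\tau_jf_j}{\tau_i-\tau_j},\qquad\frac{f_if_j}{t}=\frac{f_i-f_j}{\tau_i-\tau_j}.
\]
So the terms $(i,j)$ and $(j,i)$ together contribute to the coefficient of $f_i$ the amount
\[
\lambda_i\lambda_j\,\frac{\tau_i\tau_j(u_iu_j^q+u_i^qu_j-u_j^{q+1})-\tau_i^2u_i^{q+1}}{\tau_i-\tau_j}
=-\lambda_i\lambda_j\Big(\tau_iu_i^{q+1}+\frac{\tau_i\tau_j}{\tau_i-\tau_j}(u_i-u_j)^{q+1}\Big).
\]
Summing up gives \eqref{eq:main}.

Where $u_i\neq0$, the involution $w_i$ replaces $\cA$ by $(1-t/\tau_i)^{-1}g\cA$, and hence $\Phi$ by $g^{-1}\Phi\,\sigma(g)$, where
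\[
g=\begin{pmatrix}1&u_i\\t/(\tau_iu_i)&1\end{pmatrix},\qquad
\sigma(g)=\begin{pmatrix}1&1/(\tau_iu_i^q)\\tu_i^q&1\end{pmatrix}.
\]
The new line at $\tau_i$ is the image of the adjugate of $g(\tau_i)$, namely $(-u_i:1)$. The new line at $\tau_j$ is $g(\tau_j)^{-1}(u_j:1)$. The lower right entry of $\Phi$ has residue $\tau_j\lambda_j$ at $\tau_j$ and value $m$ at $\infty$. Reading off the same quantities from $g^{-1}\Phi\,\sigma(g)$ gives the other two formulae in \eqref{eq:inv}.
\end{proof}

\subsection{The formal fibre}
Put $\pi_i=t-\tau_i$. Let $\cY_i$ be Drinfeld's formal upper half plane for $K_{\tau_i}=k((\pi_i))$, base changed to $\bar k[[\ep_i]]$ along $\pi_i\mapsto\ep_i$; see \cite[\S7]{SV} for its construction. Its special fibre $Y$ is a tree of projective lines that meet in their $k$-rational points. At a node $\cY_i$ has the equation $uv=\ep_i$. We use the following theorem, in which we drop the index $i$.

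\begin{thm}[Drinfeld \cite{Dr76}, Genestier \cite{Gen}]\label{thm:drinfeld}
Let $B$ be a $\bar k[[\ep]]$-algebra in which $\ep$ is nilpotent. Then $\cY(B)$ is naturally the set of increasing chains $(M_j)_{j\in\bZ}$ of $B[[\pi]]$-lattices in $B((\pi))^2$ such that
\begin{enumerate}
\item $M_{j+2}=\pi^{-1}M_j$ and $\sigma^\ast M_j\subset M_{j+1}$,
\item $M_{j+1}/M_j$ and $M_{j+1}/\sigma^\ast M_j$ are invertible $B$-modules, on which $\pi$ acts by $0$ and by $\ep$ respectively,
\item $M_0$ has the volume of the standard lattice at every point of $\Spec B$.
\end{enumerate}
An element $g\in\GL_2(k((\pi)))$ acts by $(M_j)\mapsto(gM_{j+\ord\det g})$.
\end{thm}

This is the representability theorem for special formal modules, written in terms of their coordinate modules. The coordinate module is $M_0\oplus M_1$. The uniformizer of the local quaternion algebra acts by the inclusions, the Frobenius acts by $\sigma$, and the rigidification is the embedding into $B((\pi))^2$.

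Put $R=\bar k[[\ep_1,\dots,\ep_n]]$ and $x_i=\tau_i+\ep_i$. By \eqref{eq:cx}, $c_i(x)$ is $\ep_i$ times a unit. So $R$ is the complete local ring of $\bA^n_{\bar k}$ at $0$. Let $\hat\cM$ be the formal completion of $\cM_R$ along its closed fibre.

\begin{prop}\label{prop:uniformization}
There is an isomorphism $\Gamma^+\backslash\prod_i\cY_i\simeq\hat\cM$ over $R$, under which the action of $\Gamma/\Gamma^+$ becomes that of $W$.
\end{prop}
\begin{proof}
Fix splittings of $\cA$ over the rings $k[[\pi_i]]$. Given chains $(M_{i,j})$ over $B$, let $\cE$ and $\cE'$ be equal to $\cA_B$ on $\bP^1\setminus S$. At $\tau_i$ let them consist of the matrices with columns in $M_{i,0}$ and $M_{i,1}$ respectively. Such data glue by the theorem of Beauville and Laszlo. Let $\iota$ be tautological, and let $\ph$ be the identity on $\bP^1\setminus S$. This is a shtuka with $c=c(x)$, whose isomorphism class is invariant under $\Gamma^+$. We obtain a map
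\[
\Theta:\Gamma^+\backslash\textstyle\prod_i\cY_i\to\hat\cM.
\]

The lifting principle holds for chains by the same argument as for shtukas, and it describes the liftings on both sides by the same local data. Note here that a $2\times2$ matrix over $B[[\pi]]$ has an invertible $B$-module with $\pi=\ep$ as cokernel if and only if its determinant is $\pi-\ep$ times a unit. So $\Theta$ is \'etale. It remains to show that $\Theta$ is bijective on $\bar k$-points.

An isomorphism between two shtukas in the image is left multiplication by a unit $\gamma$ of $\cA_{\bar k}$ over $\bP^1\setminus S$, with $\sigma(\gamma)=\gamma$ and $\gamma\equiv1$ modulo $\fP_0$. By (3) its reduced norm has no zeros or poles. So $\gamma\in\Gamma^+$, and $\Theta$ is injective.

Now take a shtuka over $\bar k$ with $c=0$. Then $\ph$ is an isomorphism outside $S$. At $\tau_i$ the completions of $\cE^\flat\subset\cE'^\flat$ extend to a periodic chain $(M_j)$, and $\ph M_j\subset M_{j+1}$ has colength $1$. If the induced maps $M_j/M_{j-1}\to M_{j+1}/M_j$ were all non-zero, then Nakayama's lemma would give $\ph M_0=M_1$, which is false. So $\ph M_j=M_j$ for some $j$. By Lang's theorem this lattice has a basis fixed by $\ph$. Hence there is also a lattice $M$ with $\ph M=M$ that has the same volume as $M_0$.

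Replace $M_0$ by $M$ at every $\tau_i$. This gives a line module $\cF$ with an isomorphism $\ph:\sigma^\ast\cF\to\cF$. By \cite[Proposition 1.1]{Dr87}, a vector bundle on $\bP^1_{\bar k}$ with such an isomorphism descends functorially to $k$. By Lemma~\ref{lem:trivial} the descended line module is $\cA$. So our shtuka lies in the image of $\Theta$.

Finally, let $a$ be a generator of $\Gamma$ at $\tau_i$. The involution $w_i$ shifts the $i$-th chain by one step and replaces $\cA$ by $\fP_\infty$. Left multiplication by $a$ identifies $\fP_\infty$ with $\cA$ over $\bP^1\setminus S$. So $w_i$ corresponds to the action of $a$ in Theorem~\ref{thm:drinfeld}.
\end{proof}

The dualizing sheaf of the closed fibre restricts to $\cO(q-1,\dots,q-1)$ on each component $(\bP^1)^n$. As in \cite[\S7]{SV} it follows that $\cM_R$ is flat and projective over $R$, with Gorenstein fibres and relatively ample dualizing sheaf.

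\begin{thm}\label{thm:equations}
The family $\cX^+\to U^n$ has all the properties stated in Theorem~\ref{thm:B}. For odd $q$ the surfaces $X_\tau$ of \cite{SV}, with constants extended to $\bar k$, are fibres of $\cX^+/W$.
\end{thm}
\begin{proof}
The family is smooth and proper by Proposition~\ref{prop:smooth}. Embeddings as in Theorem~\ref{thm:B}(2) define a local homomorphism $R\to\bar k[[\pi]]$, and the $x_i$ are distinct. So assertion (2) follows from Proposition~\ref{prop:uniformization} by base change and formal GAGA. The last claim follows from this and Remark~\ref{rmk:SV}.

The generic point of $\Spec R$ lies over the generic point of $U^n$. The closed fibre of $\cM_R$ is connected and reduced, so its generic fibre is geometrically connected. By smoothness and properness the same holds for all fibres of $\cX^+$.

Let $q$ be odd. By Lemma~\ref{lem:local} the group $W$ acts freely on the closed fibre of $\cM_R$, hence on $\cM_R$. The fixed locus in $\cX^+$ of an element $w\neq1$ is smooth over $U^n$, since $w$ has order prime to $p$. Its image is open and misses the generic point, so it is empty.

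For (1) put $c=c(x)$. The fibre $\cM_c$ is irreducible, being the image of $X_x^+$. By Proposition~\ref{prop:chart} it contains $V_c$ as an open subspace. The point $u=0$, $\lambda=c$ lies on $V_c$. There $\Phi=\diag(1,\Nrd\ph)$ has a cyclic cokernel away from $S$, so $X_x^+\to\cM_c$ is an isomorphism near this point. Hence $X_x^+$ is birational to $V_c$. By \eqref{eq:main} the $u_i$ are local coordinates at this point, so the denominators in \eqref{eq:inv} do not vanish identically on $V_c$.
\end{proof}

\section{Deformations --- consequences of the local action}\label{sec:deformations}

In this section we determine all deformations of the singular variety $Z=\Gamma^\circ\backslash Y^n$, and deduce Theorem~\ref{thm:C}.

\subsection{Deformations of the special fibre}
\begin{lem}\label{lem:acyclic}
Let $V$ be an affine $\bar k$-scheme and $s\geq0$. Then $\rH^0(V\times Y^s,\cO)=\cO(V)$, and the higher cohomology vanishes.
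\end{lem}
\begin{proof}
The exterior tensor power of the normalization sequence of $Y$ resolves $\cO$ by structure sheaves of disjoint unions of schemes $V\times(\bP^1)^j$. These have no higher cohomology. Their global sections form the cellular cochain complex, with coefficients in $\cO(V)$, of a product of trees, which is contractible.
\end{proof}

\begin{prop}\label{prop:hull}
The universal deformation ring of $Z$ over the Witt ring of $\bar k$ is $R=\bar k[[\ep_1,\dots,\ep_n]]$. The universal deformation is $\Gamma^\circ\backslash\prod_i\cY_i$.
\end{prop}
\begin{proof}
Each component of $Y$ carries $q+1\geq3$ nodes, so $Z$ has no infinitesimal automorphisms. By \cite{Sch} it has a universal deformation ring $(\cR,\fm)$.

\emph{Splitting.} Let $\cZ$ be a deformation of $Z$ over an Artin local ring $A$. The \'etale covering $Y^n\to Z$ lifts to a covering $\tilde\cZ\to\cZ$ with group $\Gamma^\circ$. By Lemma~\ref{lem:acyclic} and induction on the length of $A$, the direct image of $\cO_{\tilde\cZ}$ under the $i$-th projection is flat over $A$ and commutes with base change. So it defines a deformation $Y_{i,A}$ of $Y$ with an action of $\Gamma^\circ$. The map $\tilde\cZ\to\prod_iY_{i,A}$ lifts the identity, and is therefore an equivariant isomorphism.

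At a node, $Y_{i,A}$ has a formal equation $uv=e_i$, where the ideal $(e_i)\subset A$ is well defined. By Lemma~\ref{lem:local} this ideal is the same for all nodes. Passing to the limit gives elements $e_1,\dots,e_n\in\fm$.

\emph{Rigidity.} We claim that if all $e_i$ vanish in $A$, then $pA=0$ and $\cZ$ is trivial. In this case $Y_{i,A}$ is a union of copies of $\bP^1_A$ glued along sections. Consider one copy, with its $q+1$ sections indexed by $\bP^1(k)$. Choose the coordinate $z$ so that the sections with index $\infty,0,1$ are $\infty,0,1$. Let $s(b)\in A$ be the section with index $b\in k$.

An automorphism of $\bP^1_A$ is determined by its effect on three sections. So the permutation group of Lemma~\ref{lem:local} acts on $\bP^1_A$. It contains all translations by $b\in k$. It also contains the multiplications by a subgroup $H\subseteq k^\ast$ which is non-trivial and generates the ring $k$: we take $H=k^\ast$ for $q=3$, and the group of squares otherwise. These elements act by
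\[
z\mapsto\omega_bz+s(b),\qquad z\mapsto s(\mu)z\qquad(b\in k,\ \mu\in H),
\]
where $\omega:k\to A^\ast$ is a homomorphism. Conjugating gives $\omega_{\mu b}=\omega_b$. As $H\neq1$, it follows that $\omega$ is trivial. Hence $s(b+b')=s(b)+s(b')$ and $s(\mu b)=s(\mu)s(b)$, so $s:k\to A$ is a ring homomorphism.

Thus $pA=0$, and $s$ is the unique lift of $k\to\bar k$. Every component with its sections is therefore constant, and $Y_{i,A}\simeq Y\otimes A$. Since $Y$ has no infinitesimal automorphisms, the action of $\Gamma^\circ$ is the constant one. This proves the claim.

\emph{Conclusion.} Apply the claim to $A=\cR/(\fm^2,e_1,\dots,e_n)$. By universality $A=\bar k$, so the $e_i$ generate $\fm$. The deformation $\Gamma^\circ\backslash\prod_i\cY_i$ defines a map $\cR\to R$ that sends $e_i$ to $\ep_i$ times a unit. This map is surjective. So $\cR$ has dimension at least $n$ and embedding dimension at most $n$. It is therefore regular of dimension $n$, and $\cR\to R$ is an isomorphism.
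\end{proof}

\subsection{Deformations of the smooth fibres}
Let $\mathfrak C$ be the stack over $\bZ$ of flat projective families with Gorenstein fibres and ample dualizing sheaf. It is algebraic and locally of finite type.

\begin{thm}\label{thm:universal}
There is a dense open $U_0\subseteq U^n$, containing the points of Theorem~\ref{thm:B}(2), such that $\cX$ defines an \'etale map $U_0\to\mathfrak C$. In particular, for a geometric point $x$ of $U_0$ with values in $\kappa$, the universal deformation ring of $X_x$ over the Witt ring of $\kappa$ is a power series ring over $\kappa$ in $n$ variables.
\end{thm}
\begin{proof}
Consider $\cM/W$ for odd $q$, and $\cM$ for even $q$. By Propositions~\ref{prop:proper} and~\ref{prop:uniformization}, this family defines a map to $\mathfrak C$ from an open neighbourhood of $0\in\bA^n$. By Proposition~\ref{prop:hull} the map is \'etale at $0$, hence on a smaller neighbourhood $\Omega$. Let $U_0$ be the set of all $x\in U^n$ with distinct coordinates and $c(x)\in\Omega$. There the map $x\mapsto c(x)$ is \'etale, and $\cX$ is the pull back of our family. For the points of Theorem~\ref{thm:B}(2), $c(x)$ specializes to $0$ and so lies in $\Omega$.
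\end{proof}

\section{A family of non-classical fake quadrics}\label{sec:surfaces}

In this section $n=2$ and $q=p^r$ is odd. The fibres $X_x$ are smooth proper algebraic spaces of dimension $2$, hence projective surfaces.

\subsection{The Picard scheme}
\begin{lem}\label{lem:hom}
The space $\Hom(\Gamma,\bar k)$ has dimension $2r$.
\end{lem}
\begin{proof}
Conjugation by $E^\ast$ acts on the $a_\alpha$ by multiplying $\alpha$ with the $(q+1)$-th roots of unity. So $\Hom(\Gamma,\bar k)$ is the direct sum of eigenspaces indexed by $j\in\bZ/(q+1)\bZ$. An element of the $j$-th one has the form $a_\alpha\mapsto A\alpha^j$ at $\tau_1$ and $a_\beta\mapsto B\beta^j$ at $\tau_2$. Suppose $(A,B)\neq(0,0)$. The first relation in \eqref{eq:squares} forces $j$ to be odd. Conjugation by $F$ exchanges $j$ and $-j$, so we may assume $1\leq j\leq(q+1)/2$.

Put $z=\beta/\alpha$ and $\nu=\tau_1/\tau_2\neq1$, so that $\bar z=\nu/z$. The second relation in \eqref{eq:squares} says that
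\[
Q(z)=(A+Bz^j)(z+\nu)^j-(Az^j+B\nu^j)(1+z)^j
\]
vanishes at the $q+1$ roots of $z^{q+1}=\nu$.

If $2j\leq q$, then $Q=0$, so $(1+z)^j$ divides $A+Bz^j$. This means that $A=B$ and that $j$ is a power of $p$. Conversely, these conditions give $Q=0$.

If $2j=q+1$, then $j\geq3$ and $Q$ is a constant multiple of $z^{q+1}-\nu$. The coefficients of $z$ and $z^2$ in $Q$ are $j\nu^{j-1}(A-B\nu)$ and $\binom j2\nu^{j-2}(A-B\nu^2)$. As $j\equiv1/2$ modulo $p$, their vanishing forces $A=B=0$.

So exactly the indices $\pm p^s$ with $0\leq s<r$ contribute, each with dimension $1$.
\end{proof}

\subsection{The invariants of the surfaces}
\begin{thm}\label{thm:surfaces}
Let $x$ be a geometric point of $U^2$.
\begin{enumerate}
\item The surface $X_x$ is minimal of general type, with $c_1^2=2(q-1)^2$, $c_2=(q-1)^2$ and trivial Albanese variety.
\item We have $\rh^1(X_x,\cO)\geq2r$. Equality holds on a dense open set that contains the points of Theorem~\ref{thm:B}(2).
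\item The canonical bundle of $X_x$ is ample if and only if $x_1\neq x_2$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By \cite[\S7]{SV} the fibre $X_\tau$ has these Chern numbers and trivial Albanese variety. Chern numbers and $\ell$-adic Betti numbers are constant in the smooth proper family $\cX$. The generic fibre has ample canonical bundle, so all fibres are of general type by semicontinuity of the plurigenera. A $(-1)$-curve in a fibre would deform to the generic fibre, as its normal bundle has no $\rH^1$. So all fibres are minimal.

(2) Lemma~\ref{lem:acyclic} gives $\rH^1(Z,\cO)=\Hom(\Gamma,\bar k)$. By Lemma~\ref{lem:hom} and semicontinuity, $\rh^1\leq2r$ whenever $c(x)$ lies in a suitable neighbourhood of $0$.

The lower bound is obtained as in \cite{SV}. By Lemma~\ref{lem:hom} the group $\Gamma$ maps onto $(\bZ/p\bZ)^{2r}$. This defines a finite \'etale covering of $\cM_R/W$ whose closed fibre is connected and reduced. Its generic fibre is thus geometrically connected. Artin--Schreier theory gives $\rh^1\geq2r$ on the generic fibre, and semicontinuity gives it on all fibres.

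(3) We may work on the \'etale cover $X^+=X_x^+$. Its canonical bundle is ample if and only if there is no smooth rational curve $C$ with $C^2=-2$.

Let $x_1\neq x_2$ and suppose that $C$ exists. Then the tangent bundle of $X^+$ restricts to $\cO(2)\oplus\cO(-2)$ on $C$. By Proposition~\ref{prop:smooth}, one of the line bundles $\mathcal Hom(\ell_i,\cV_i/\ell_i)$ has degree $-2$ on $C$. Then $\ell_i\subset\cV_i$ splits over $C$, and $\cV_i|_C\simeq\cO(s)\oplus\cO(s-2)$ for some $s$.

On the other hand, $\cV_i^{\oplus2}$ is the fibre of $\sigma^\ast\cE$ at $t=x_i$. This is the pull back, under the absolute $q$-Frobenius of $X^+$, of the fibre of $\cE$ at $t=x_i^{1/q}$. So $q$ divides both $s$ and $s-2$, which is absurd.

Now let $x_1=x_2$. In the notation of the proof of Proposition~\ref{prop:chart}, take the lines $(1:0)$ at $\tau_1$ and $(0:1)$ at $\tau_2$, and
\[
\Phi=(1-t/x_1)\,\diag\big((1-t/\tau_1)^{-1},\ (1-t/\tau_2)^{-1}\big).
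\]
This is a shtuka with $c=c(x)$ and $\cG_2=\cG_0(x_1)$. So $\cG_1$ can be any simple modification of $\cG_0$ at $x_1$, and these choices form a curve $C\simeq\bP^1$ in $X^+$. On $C$ the bundle $(\cG_1/\cG_0)^\flat$ has degree $-1$, and $(\cG_2/\cG_1)^\flat$ has degree $1$. Hence $T_1$ and $T_2$ have degrees $2$ and $-2$. The canonical bundle thus has degree $0$ on $C$.
\end{proof}

\subsection{The case $q=3$}
Here $S=\{1,-1\}$, and \eqref{eq:main} becomes \eqref{eq:fake}.

\begin{cor}\label{cor:fake}
Let $c_1,c_2$ be elements of an algebraically closed field of characteristic $3$ with $c_1c_2(1+c_1+c_2)\neq0$.
\begin{enumerate}
\item The quotient of the surface \eqref{eq:fake} by $W$ is birational to a non-classical fake quadric.
\item If $(c_1-c_2)^2+c_1+c_2+1\neq0$, then this fake quadric has ample canonical bundle. Otherwise it contains exactly one $(-2)$-curve.
\item For $c_1=c_2=-1$ it is defined over $\bF_3$.
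\item The family dominates an irreducible component of dimension $2$ of the moduli stack of fake quadrics. This component contains the fake quadric of \cite{SV}.
\end{enumerate}
\end{cor}
\begin{proof}
Equation \eqref{eq:cx} reads
\[
(1-t/x_1)(1-t/x_2)=1+(c_2-c_1)t-(1+c_1+c_2)t^2.
\]
The right hand side has the values $c_1$ at $t=1$ and $c_2$ at $t=-1$. So our assumption says that $c=c(x)$ for some $x\in U^2$. Assertion (1) now follows from Theorems~\ref{thm:equations} and~\ref{thm:surfaces}.

The expression in (2) is the discriminant of this polynomial, so Theorem~\ref{thm:surfaces}(3) applies. The second Betti number is $2$, and the $(-2)$-curves are linearly independent and orthogonal to the canonical class. So there is at most one of them.

For (3) the polynomial is $1+t^2$, which has distinct roots. The fake quadric is then $\cM_c/W$, and both $\cM$ and the action of $W$ are defined over $\bF_3$. Assertion (4) is Theorem~\ref{thm:universal}.
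\end{proof}

\begin{rmk}
Identify the two local parameters $y$ and $z$ of \cite[\S3]{SV} with $\pi$. By Remark~\ref{rmk:SV}, the surface $X_\tau$ is then the fibre at $x_i=(1-\pi)^2\tau_i$. So the fake quadric of Stix and Vdovina is the member of \eqref{eq:fake} with $c_1=c_2=1-(1-\pi)^{-4}$.
\end{rmk}

\end{document}
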